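\documentclass{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=1.2in]{geometry}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\wt}{\mathsf{wt}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Dimension of splines below degree $3r$]{Dimension of splines of smoothness $r$ on arbitrary planar triangulations in degree less than $3r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bivariate splines are $C^r$ functions on a triangulated polygon that restrict to polynomials of degree at most $d$ on the triangles. In 1979 Schumaker gave a lower bound for the dimension of the space of splines. Hong proved that the bound is exact on every triangulation when $d\geqslant 3r+2$, and Wu and Deng recently reached $d=3r+1$, which is optimal for $r=1$. In this paper we show that the leading coefficient $3$ is not optimal: the bound is exact on every triangulation as soon as $d\geqslant 2.99r+2$. If one special type of vertex does not occur, then $d\geqslant(23r+13)/8$ suffices. No genericity is assumed. The proof encodes the excess dimension by generalized splines on the edge graph of the triangulation, establishes a unique continuation principle for them, and starts the continuation by applying a differential operator that changes $r$.
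\end{abstract}
\maketitle

\section{Introduction}

A spline is a function assembled from polynomial pieces that join with a prescribed number of derivatives. Spaces of splines are the basic trial spaces for surface fitting and for the finite element method, and the first thing to know about such a space is its dimension. In two variables, the problem of computing it goes back to Strang~\cite{Strang}.

Let $\Delta$ be a finite triangulation of a closed polygonal disk in the plane, with $e_{\mathsf{int}}$ interior edges and $v_{\mathsf{int}}$ interior vertices. For $d>r\geqslant0$, let $S^r_d(\Delta)$ be the space of $C^r$ functions that are polynomials of degree at most $d$ on each triangle. Schumaker~\cite{Schumaker} proved that its dimension is at least
\[
\LB^r_d(\Delta)=\tbinom{d+2}{2}+e_{\mathsf{int}}\tbinom{d-r+1}{2}-v_{\mathsf{int}}\Bigl(\tbinom{d+2}{2}-\tbinom{r+2}{2}\Bigr)+\sum_{a}\sum_{j=1}^{d-r}(r+1+j-js_a)_+,
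\]
where $a$ runs over the interior vertices and $s_a$ is the number of distinct slopes of edges at $a$. The central question is when equality holds. Equality is known
\begin{itemize}
\item to hold on every triangulation for $d\geqslant4r+1$~\cite{AS87} and for $d\geqslant 3r+2$~\cite{Hong};
\item to hold for $d=3r+1$, first when $r=1$~\cite{APS}, then for almost all triangulations~\cite{AS90}, and recently without restriction~\cite{WD2,WD3};
\item to hold on generic triangulations for $r=1$ and $d=2,3$~\cite{Billera,Whiteley}; for $d=2$, Nazir, Schilling, and Tymoczko~\cite{NST} give a graph-theoretic treatment with equations for the special positions;
\item to fail on some triangulations in degree about $2.2r$~\cite{SSY}, and for $(r,d)=(1,3)$~\cite{WD1,Potu}.
\end{itemize}

Schenck, Stillman, and Yuan~\cite{SSY} asked whether the degree that guarantees equality on all triangulations can be lowered. Its leading term $3r$ has not changed since Hong's theorem, and there were reasons to think that it might be optimal. For $d\leqslant 3r+1$ there need not be a basis of splines supported on vertex stars~\cite{AS00}, and full approximation order can be lost~\cite{dBJ}. Moreover, for $r=1$ equality does fail at $d=3r$. This paper shows that the leading term can nevertheless be lowered.

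\begin{theorem}\label{theorem.main}
Let $k\geqslant0$ and $r\geqslant100k+51$, and put $d=3r+1-k$. Then $\dim S^r_d(\Delta)=\LB^r_d(\Delta)$ for every triangulation $\Delta$. Consequently, equality holds for every $\Delta$ and every $r$ whenever
\[
d\geqslant 2.99\,r+2 .
\]
\end{theorem}

Most of the loss in the constant comes from a single local configuration. A \defn{crossing vertex} is an interior vertex of valence at least five with four consecutive edges lying on two lines, as in Figure~\ref{figure.crossing}.

\begin{theorem}\label{theorem.no crossing}
If $\Delta$ has no crossing vertex and $d\geqslant(23r+13)/8$, then $\dim S^r_d(\Delta)=\LB^r_d(\Delta)$.
\end{theorem}

These theorems reach degree $3r$ for $r\geqslant151$ and $r\geqslant13$, respectively. We do not determine the optimal constant, and we obtain nothing new for very small $r$.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.85]
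\coordinate (a) at (0,0);
\coordinate (b1) at (0,1.6); \coordinate (b2) at (-1.5,0);
\coordinate (b3) at (0,-1.1); \coordinate (b4) at (2.1,0);
\coordinate (b5) at (2,1.1); \coordinate (b6) at (1.1,1.8);
\draw (b1)--(b2)--(b3)--(b4)--(b5)--(b6)--cycle;
\draw (a)--(b5) (a)--(b6);
\draw[very thick] (b1)--(b3) (b2)--(b4);
\node[below left] at (a) {$a$};
\node[above] at (b1) {$b_1$}; \node[left] at (b2) {$b_2$};
\node[below] at (b3) {$b_3$}; \node[right] at (b4) {$b_4$};
\node[right] at (b5) {$b_5$}; \node[above] at (b6) {$b_6$};
\end{tikzpicture}
\caption{A crossing vertex of valence six.\label{figure.crossing}}
\end{figure}

We work with the linear relations among the smoothness conditions. These form generalized splines, in the sense of Gilbert, Tymoczko, and Viel~\cite{GTV}, on the edge graph of $\Delta$ rather than on the dual graph used in~\cite{NST}. We call them \defn{dual splines} (Section~\ref{section.dual}). This description is apolar to the chain complex of Billera~\cite{Billera} and Schenck and Stillman~\cite{SS}, in the spirit of~\cite{GS}. It is also the starting point of Wu and Deng~\cite{WD3}, whose paper is the closest to this one. They attach a unique polynomial, the \defn{potential}, to each triangle, expand in powers of the vertices, and show that an extreme vertex of a putative obstruction is what we call a crossing vertex. We use all three ideas. As they point out, potentials are no longer unique when $d\leqslant3r$.

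The proof has two new ingredients. The first is a \textbf{unique continuation} principle that survives this nonuniqueness: if a dual spline vanishes to high order in one corner at a nonsingular vertex, then it is trivial around that vertex (Section~\ref{section.continuation}). This is enough for Theorem~\ref{theorem.no crossing}. At a crossing vertex there may be no corner from which to start. The second ingredient is an explicit \textbf{differential operator} that creates such a corner (Section~\ref{section.edge}). It takes a dual spline for smoothness $r$ to one for smoothness $r+4k+2$, and we apply unique continuation to the new dual spline (Section~\ref{section.main}). Apart from Hong's theorem for $d\geqslant3r+2$, the paper is self-contained.

\section{Dual splines and their potentials}\label{section.dual}

In this section we restate the dimension problem in terms of dual splines and collect the elementary facts that we need about them.

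\subsection{Dual splines}
Identify the point $(x,y)$ of the plane with $(1,x,y)\in V=\mathbb R^3$ and let $A=\operatorname{Sym}(V)$. Thus vertices are linear forms in the polynomial ring $A$. We regard any nonzero vector of $V$, up to scale, as a point of the projective plane, and write $\langle a,b\rangle$ for the line through two points. Put $m=d-r$ and
\[
U(a,b)=(a,b)^m\cap A_d ,
\]
where $(a,b)$ is the ideal generated by $a$ and $b$. This space depends only on the line $\langle a,b\rangle$. If $a,b,c$ is a basis of $V$, then $U(a,b)$ is spanned by the monomials in which $c$ has exponent at most $r$.

Given a vertex $a$, choose a complement $\bar V$ to $\mathbb Ra$ in $V$ and let $\bar b\in\bar V$ be the projection of $b$. Up to scale, $\bar b$ is the \defn{direction} of the line $\langle a,b\rangle$. Each $P\in A_d$ has an expansion $P=\sum_i a^iP^{(i)}$ with binary forms $P^{(i)}\in\operatorname{Sym}^{d-i}\bar V$, and
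\begin{equation}\label{equation.expansion}
P\in U(a,b)\quad\Longleftrightarrow\quad \bar b^{\,m-i}\text{ divides }P^{(i)}\text{ for all }i<m .
\end{equation}

\begin{definition}
A \defn{dual spline} of type $(r,d)$ assigns a form $F_a\in A_d$ to each vertex $a$, so that $F_a-F_b\in U(a,b)$ for each edge $ab$. It is \defn{trivial} if $F_a\in U(a,b)$ for every vertex $a$ and every neighbor $b$ of $a$.
\end{definition}

\begin{proposition}\label{proposition.duality}
Let $\mathcal F$ be the space of dual splines on $\Delta$ that vanish at all boundary vertices, and let $\mathcal F_0$ be the subspace of trivial ones. Then
\[
\dim S^r_d(\Delta)=\LB^r_d(\Delta)+\dim\mathcal F/\mathcal F_0 .
\]
\end{proposition}

\begin{proof}
Let $R=\operatorname{Sym}(V^*)$ and let $\ell_e\in V^*$ vanish on the edge $e$. After homogenizing, $S^r_d(\Delta)$ is the kernel of the map
\[
\bigoplus_{T}R_d\longrightarrow\bigoplus_{e\text{ interior}}R_d/\ell_e^{r+1}R_{d-r-1}
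\]
that takes differences across edges. Differentiation makes $A_d$ the dual of $R_d$, and the annihilator of $\ell_{ab}^{r+1}R_{d-r-1}$ is $U(a,b)$. So the kernel of the transposed map consists of the simplicial $1$-cocycles $G$ that satisfy $G_{ab}\in U(a,b)$ and vanish on boundary edges. Since $\Delta$ is a disk, each of them equals $F_a-F_b$ for a unique $F\in\mathcal F$. There are $e_{\mathsf{int}}-v_{\mathsf{int}}+1$ triangles, so
\[
\dim S^r_d(\Delta)=(1-v_{\mathsf{int}})\tbinom{d+2}{2}+e_{\mathsf{int}}\tbinom{d-r+1}{2}+\dim\mathcal F .
\]
By~\eqref{equation.expansion}, an interior vertex $a$ contributes $\binom{r+2}{2}+\sum_{j=1}^{d-r}(r+1+j-js_a)_+$ to $\dim\mathcal F_0$. The claim follows.
\end{proof}

\begin{example}
The Morgan--Scott triangulation has three interior vertices, joined to the boundary by six edges. Suppose that a nonzero quadric $Q$ lies in the ideal $(a,b)$ for each of these six edges $ab$. Placing $Q^r$ at the three interior vertices gives a dual spline of type $(r,2r)$. This is the obstruction studied in~\cite{WZD}.
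\end{example}

It is convenient to remove the boundary. Surround $\Delta$ by nested triangles exhausting the plane and triangulate each of the resulting annuli without adding vertices. A member of $\mathcal F$ extends by zero to a dual spline on the larger triangulation. From now on, \emph{$F$ is a finitely supported dual spline on a locally finite triangulation of the whole plane}, and our aim is to show that it is trivial. We assume throughout that
\begin{equation}\label{equation.range}
d=3r+1-k,\qquad k\geqslant0,\qquad r\geqslant8k+5,
\end{equation}
and we put
\[
\nu=d-2r=r+1-k,\qquad I=r+3k+4 .
\]

\subsection{Degenerate edges}
Let $T=abc$ and $T'=abc'$ be the triangles on the edge $ab$. The edge is \defn{degenerate at $a$} if $c,a,c'$ are collinear. A vertex is \defn{singular} if it has valence four and its edges lie on two lines. All four edges at a singular vertex are degenerate there.

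\begin{lemma}\label{lemma.degenerate}
No edge is degenerate at both ends. At a vertex of valence at least five, any two degenerate edges are consecutive, so there are at most two. A vertex with two consecutive degenerate edges is singular or a crossing vertex.
\end{lemma}

\begin{proof}
The line $\langle c,c'\rangle$ cannot contain both $a$ and $b$. The two triangles on a degenerate edge fill an angle $\pi$, so two nonconsecutive degenerate edges force valence four. Two consecutive degenerate edges and the edges next to them are four consecutive edges on two lines.
\end{proof}

\subsection{Potentials}
For a basis $a,b,c$ of $V$, set
\[
K(a,b,c)=U(a,b)\cap U(b,c)\cap U(a,c).
\]
This space has the basis $a^{r-u}b^{r-v}c^{r-v'}$, where $u,v,v'\geqslant0$ and $u+v+v'=k-1$. For a triangle $T=abc$, write $K_T=K(a,b,c)$ and $C_{T,a}=U(a,b)\cap U(a,c)$. Every element of $C_{T,a}$ is divisible by $a^\nu$.

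\begin{definition}
A \defn{potential} for $F$ on $T$ is a form $F_T\in A_d$ such that $P_{T,a}:=F_a-F_T$ lies in $C_{T,a}$ for each vertex $a$ of $T$. The corner $(T,a)$ is \defn{deep} if $a^I$ divides $P_{T,a}$ for some choice of $F_T$. A vertex is \defn{flat} if a single form is a potential on all triangles containing it.
\end{definition}

\begin{lemma}\label{lemma.potential}
Let $T=abc$ and $T'=abc'$ be adjacent triangles.
\begin{enumerate}
\item Potentials on $T$ exist and form a coset of $K_T$.
\item The triangles $T$ and $T'$ have at most one common potential. In particular, adjacent flat vertices have the same common potential.
\item If $ab$ is not degenerate at $a$, then $a^I$ divides every element of $C_{T,a}\cap C_{T',a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a monomial in $a,b,c$ and consider the edges of $T$ whose spaces $U$ do not contain it. The monomial has the same coefficient in $F$ at the two ends of each such edge, and $F_T$ is required to have this coefficient too. These requirements are consistent because any two edges of $T$ meet. There is no requirement exactly when the monomial lies in $K_T$.

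(2) Elements of $K_T\cap K_{T'}$ are divisible by $(abcc')^\nu$, and $4\nu>d$.

(3) The directions $\bar b,\bar c,\bar c'$ are distinct. If $P$ lies in the intersection and $P^{(i)}\ne0$, then~\eqref{equation.expansion} gives $3(m-i)\leqslant d-i$. Hence $2i\geqslant3r+2-2k\geqslant2I-1$.
\end{proof}

\section{The jump across an edge and an operator that annihilates it}\label{section.edge}

Throughout this section, $T=abc$ and $T'=abc'$ are adjacent triangles. Put $W_a=C_{T,a}+C_{T',a}$ and $W_b=C_{T,b}+C_{T',b}$. The jump of the potential can be computed from either end of the edge:
\begin{equation}\label{equation.jump}
F_{T'}-F_T=P_{T,a}-P_{T',a}=P_{T,b}-P_{T',b}\in W_a\cap W_b .
\end{equation}
In particular it is divisible by $(ab)^\nu$. We show that the orders to which $a$ and $b$ divide it differ by at most $k$, and then convert this into a differential equation.

\subsection{Comparing the two ends of an edge}
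Let $E$ be an $n$-dimensional space of binary forms of degree $\delta$. For a direction $e$, let $o_0<\dots<o_{n-1}$ be the exact orders to which $e$ divides the nonzero members of $E$, and set $\wt(e)=\sum_s(o_s-s)$. The Wronskian of $E$ is a nonzero form of degree $n(\delta-n+1)$ and is divisible by $e^{\wt(e)}$. This gives the classical Pl\"ucker inequality
\begin{equation}\label{equation.Plucker}
\sum_e\wt(e)\leqslant n(\delta-n+1).
\end{equation}

\begin{lemma}\label{lemma.orders}
If $D\in W_a$ is divisible by $b^j$, where $j\geqslant k$, then it is divisible by $a^{j-k}$. The same holds with $a$ and $b$ interchanged.
\end{lemma}

\begin{proof}
Let $D\neq0$, and let $f=D^{(i)}$ be the first nonzero coefficient in its expansion at $a$. We must show that $j\leqslant i+k$. Since $i\geqslant r+1-k$, we may assume that $j>r$. The form $f$ has degree $\delta=d-i$ and is divisible by $\bar b^j$, so $\mu:=m-i=\delta-r$ is positive. By~\eqref{equation.expansion} we have $f=f_1+f_2$, where $(\bar b\bar c)^\mu$ divides $f_1$ and $(\bar b\bar c')^\mu$ divides $f_2$.

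Since $j+\mu>\delta$, neither $\bar c^{\,\mu}$ nor $(\bar c')^\mu$ divides $f$. Hence $\bar c$ and $\bar c'$ are distinct directions, and $f_1,f_2$ are linearly independent. Applying~\eqref{equation.Plucker} to their span gives $(j+\mu-1)+2(\mu-1)\leqslant2\delta-2$, which says that $j\leqslant i+k$.
\end{proof}

\subsection{Two commuting operators}
Suppose that $ab$ is degenerate at neither end. Then all four coefficients in the linear relation among $a,b,c,c'$ are nonzero. After rescaling these vectors, there is a basis $a,b,t$ of $V$ with
\[
c=a+b+t,\qquad c'=a+b-t .
\]
In these coordinates, define the commuting, degree-preserving operators
\begin{align*}
B_a&=a^2(\partial_a^2-\partial_t^2)-2r\,a\partial_a+(r+\tfrac12)^2,\\
B_b&=b^2(\partial_b^2-\partial_t^2)-2r\,b\partial_b+(r+\tfrac12)^2,
\end{align*}
and set $L_{ab}=\Gamma(B_a,B_b)$, where
\[
\Gamma(X,Y)=(X-Y)\prod_{u=1}^k\bigl((X-Y)^2-2u^2(X+Y)+u^4\bigr).
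\]
Thus $L_{ab}$ is a differential operator of order $4k+2$ with polynomial coefficients.

\begin{proposition}\label{proposition.operator}
The operator $L_{ab}$ annihilates $W_a\cap W_b$.
\end{proposition}

\begin{proof}
Each term of $B_b$ is $b^s$ times a derivative of order $s$, so $B_b$ preserves $U(b,a)$, $U(b,c)$, and $U(b,c')$. In the coordinates $a$, $b$, $e=b+t$ we have
\[
B_b=b^2\partial_b^2-2r\,b\partial_b+(r+\tfrac12)^2+2b(b\partial_b-r)\partial_e .
\]
This preserves the span of the monomials in which $b$ has exponent at most $r$, which is $U(a,e)=U(a,c)$. Replacing $t$ by $-t$ shows that $B_b$ preserves $U(a,c')$. By symmetry $B_a$ also preserves all five spaces. Hence both operators preserve $W_a\cap W_b$.

Consider the span of the monomials $a^ib^jt^l$ of degree $d$ with $j$ fixed and $i$ of fixed parity. On it, $B_a$ is triangular with diagonal entries $(i-r-\frac12)^2$. These are distinct, because two integers of the same parity cannot have sum $2r+1$. Therefore $B_a$, and likewise $B_b$, is diagonalizable on $A_d$, and $W_a\cap W_b$ is spanned by common eigenvectors.

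Let $D$ be one of these, and let $i$ and $j$ be the exact orders to which $a$ and $b$ divide it. Its eigenvalues are $x^2$ and $y^2$, where $x=i-r-\frac12$ and $y=j-r-\frac12$. By Lemma~\ref{lemma.orders}, $x-y$ is an integer of absolute value at most $k$. Therefore
\[
\Gamma(x^2,y^2)=(x^2-y^2)\prod_{u=1}^k\bigl((x-y)^2-u^2\bigr)\bigl((x+y)^2-u^2\bigr)=0.\qedhere
\]
\end{proof}

\section{Unique continuation around a vertex}\label{section.continuation}

The goal of this section is Theorem~\ref{theorem.continuation}, which says that a nonsingular vertex with one deep corner is flat. Crossing an edge from a deep corner can introduce an error term from one of the spaces $K$. We show that the next edge rules out this term unless that edge is degenerate. We then prove that a vertex is flat if all of its corners are deep, and finally deal with degenerate edges.

\subsection{Moving from one corner to the next}
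For adjacent triangles $T=abc$ and $T'=abc'$, let $w=w(T,T')$ be the point $\langle a,c'\rangle\cap\langle b,c\rangle$, where $a$ is the vertex under consideration. Then $a,b,w$ is a basis of $V$, and $U(a,w)=U(a,c')$ and $U(b,w)=U(b,c)$.

\begin{lemma}\label{lemma.transport}
Let $T$, $T'$, and $w$ be as above.
\begin{enumerate}
\item If $(T,a)$ is deep, then $F_{T'}$ can be chosen so that $P_{T',a}\equiv\kappa\pmod{a^I}$ with $\kappa\in K(a,b,w)$.
\item If $ab$ is degenerate at $a$, then $F_T-F_{T'}\in K_T+K_{T'}$ for all choices of potentials. Hence $T$ and $T'$ have a common potential.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ delete the monomials in $a,b,w$ in which $b$ has exponent greater than $r$. Since $\langle a,w\rangle=\langle a,c'\rangle$, the map $\pi$ has the same description in the basis $a,b,c'$. It preserves divisibility by $a^I$, fixes $U(a,c')$ pointwise, maps $C_{T,b}$ into $K(a,b,w)$, and maps $C_{T',b}$ into $K_{T'}$. Applying $\pi$ to~\eqref{equation.jump} gives
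\[
P_{T',a}-\pi P_{T,a}\in K(a,b,w)+K_{T'},
\]
which proves (1). In (2) we have $w=c$ and $\pi P_{T,a}=P_{T,a}$.
\end{proof}

The next lemma is the key step. It compares ratios of consecutive hypergeometric terms, a device familiar from Gosper's summation algorithm~\cite{Gosper}. We write $(x)_n=x(x-1)\cdots(x-n+1)$.

\begin{lemma}\label{lemma.obstruction}
Let $T=abc$, where $ab$ is not degenerate at $a$. Suppose that $P_{T,a}\equiv\kappa\pmod{a^I}$, where $\kappa\in K(a,q,c)$ for a point $q\ne a$ of $\langle a,b\rangle$. Then $(T,a)$ is deep.
\end{lemma}

\begin{proof}
Write $q=b+\gamma a$. If $\gamma=0$, then $\kappa\in K_T$ can be absorbed into $F_T$. If $k=0$, then $\kappa=0$. We assume that $\gamma\ne0$ and $k\geqslant1$, and prove that $\kappa=0$.

Let $T'=abc'$ be the other triangle on $ab$ and let $w=w(T,T')$. Because $ab$ is not degenerate at $a$, we can rescale $c,w,c'$ so that $c=w+b$ and $c'=w+\alpha a$. We compare the coefficients of $a^ib^jw^l$ in~\eqref{equation.jump} for
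\[
r<i<I,\qquad r<j\leqslant r+k,\qquad l=d-i-j .
\]
By~\eqref{equation.range} we have $i\leqslant2r$ and $0\leqslant l\leqslant r$. These monomials occur neither in $P_{T',a}\in U(a,w)$ nor in $P_{T,b}\in U(b,w)$. So they have the same coefficients in $\kappa$ and in $-P_{T',b}$.

In the basis element $a^{r-u}q^{r-v}c^{r-v'}$ of $K(a,q,c)$, the coefficient is $\binom{r-v}{i-r+u}\binom{r-v'}{l}\gamma^{i-r+u}$. Up to a nonzero factor independent of $i$ and $l$, this equals
\begin{equation}\label{equation.coefficient}
\frac{\gamma^i\,\Pi(i,l)}{(i-r+k-1)!\,(2r-i)!\;l!\,(r-l)!}
\end{equation}
with $\Pi=(i-r+k-1)_{k-1-u}(2r-i)_{u+v}(r-l)_{v'}$. These polynomials have the distinct leading monomials $i^{k-1+v}l^{v'}$. Hence the coefficient in $\kappa$ has the form~\eqref{equation.coefficient} for a polynomial $\Pi$ of total degree at most $2k-2$ and of degree less than $k$ in $l$, and $\Pi=0$ only if $\kappa=0$.

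Write $j=r+1+s$, where $0\leqslant s<k$, and put $p_s(i)=\Pi(i,d-i-j)$. We show by induction on $s$ that $p_s$ is the zero polynomial. This implies that $\Pi=0$, because $\Pi(i,d-i-j)$ has degree less than $k$ in $j$. If $p_0=\dots=p_{s-1}=0$, then $\Pi(i,d-i-j)$ is divisible by $(j-r-1)_s$, so
\[
\deg p_s\leqslant2k-2-s .
\]

The monomials of $P_{T',b}$ in which $b$ has exponent $j$ are $a^{i'}b^j(c')^{r-e}$ with $e\geqslant0$ and $i'=d-j-r+e\leqslant r$. Thus $e\leqslant k+s$. Such a monomial contributes
\[
\binom{r-e}{l}\alpha^{i-i'}=\frac{(r-e)!\,(r-l)_e}{l!\,(r-l)!}\,\alpha^{i-i'}
\]
to the coefficient of $a^ib^jw^l$. Equating coefficients, we obtain a constant $\rho\ne0$ and a polynomial $\theta$ of degree at most $k+s$ such that
\begin{equation}\label{equation.hypergeometric}
p_s(i)=\rho^i\,(i-r+k-1)!\,(2r-i)!\;\theta(i)\qquad\text{for } r<i<I .
\end{equation}
Here $\rho=\alpha/\gamma$ if $\alpha\ne0$, while $\rho=1$ and $\theta=0$ if $\alpha=0$.

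Suppose that $p_s\ne0$. Since~\eqref{equation.hypergeometric} holds for $3k+3$ values of $i$, we also have $\theta\neq0$. Comparing consecutive values gives
\[
(2r-i)\,p_s(i+1)\,\theta(i)=\rho\,(i-r+k)\,p_s(i)\,\theta(i+1)
\]
for $3k+2$ values of $i$. Both sides have degree at most $3k-1$, so this is an identity of polynomials. The rational function $g=p_s/\theta$ therefore satisfies
\[
\frac{g(i+1)}{g(i)}=-\rho\,\frac{i-r+k}{i-2r}=-\rho\Bigl(1+\frac{r+k}{i}+O(i^{-2})\Bigr)\qquad(i\to\infty).
\]
The left side is $1+(\deg p_s-\deg\theta)/i+O(i^{-2})$. Hence $\deg p_s\geqslant r+k>2k-2$, a contradiction.
\end{proof}

Let $b_1,\dots,b_n$ be the neighbors of $a$ in either cyclic order, with indices modulo $n$, and let $T_s=ab_sb_{s+1}$. Lemmas~\ref{lemma.transport}(1) and~\ref{lemma.obstruction} combine as follows.

\begin{corollary}\label{corollary.step}
If $(T_0,a)$ is deep and $ab_2$ is not degenerate at $a$, then $(T_1,a)$ is deep.
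\end{corollary}

\subsection{Vertices at which every corner is deep}
We state the next result for an arbitrary family of forms, because we will apply it to a modification of the family $P_{T,a}$.

\begin{lemma}\label{lemma.all deep}
For each triangle $T$ at $a$, let $Q_T\in C_{T,a}$ be divisible by $a^I$. Suppose that $Q_T-Q_{T'}\in C_{T,b}+C_{T',b}$ whenever $T$ and $T'$ share an edge $ab$. Then all $Q_T$ are equal. In particular, if all corners at $a$ are deep, then $a$ is flat.
\end{lemma}

\begin{proof}
Suppose not, and let $i\geqslant I$ be the least index for which the binary forms $f_T=Q_T^{(i)}$ are not all equal. Put $\delta=d-i$, $\mu=m-i$, and $\lambda=i-k>r$. The difference $Q_T-Q_{T'}$ across $ab$ is divisible by $a^i$, hence by $b^\lambda$ by Lemma~\ref{lemma.orders}. If $ab$ is degenerate at $a$ and $T=abc$, then this difference lies in $U(a,c)$, so it vanishes.

Call $ab$ a \defn{break} if $f_T\ne f_{T'}$. There are at least two breaks. At a break, $\bar b^\lambda$ divides the nonzero form $f_T-f_{T'}$. Thus $\lambda\leqslant\delta$, that is, $2i\leqslant3r+1$. Together with $i\geqslant I$ and~\eqref{equation.range}, this gives
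\[
\mu-1>2k\qquad\text{and}\qquad\lambda-\mu>2k .
\]

Consider a break $ab$, with $T=abc$ and $T'=abc'$. The directions $\bar b,\bar c,\bar c'$ are distinct. Since $\lambda+\mu>\delta$, neither $\bar c^{\,\mu}$ nor $(\bar c')^\mu$ divides $f_T-f_{T'}$, so $f_T$ and $f_{T'}$ are linearly independent. Their span has weights at least $\lambda+\mu-1$, $\mu-1$, and $\mu-1$ at $\bar b$, $\bar c$, and $\bar c'$. These numbers add up to $2\delta-2-2k$, so~\eqref{equation.Plucker} leaves room for an additional weight of at most $2k$. It follows that
\begin{enumerate}
\item[(i)] $\bar b$ and $\bar c$ are the only directions whose $\mu$th powers divide $f_T$;
\item[(ii)] no nonzero combination of $f_T$ and $f_{T'}$ is divisible by $\bar c^{\,\lambda}$.
\end{enumerate}

Proceed around $a$ from $ab$ through $T$ to the next break $ae$, and let $T''=aee'$ be the triangle beyond it. By (i), each edge from $ab$ to $ae$ has direction $\bar b$ or $\bar c$. Suppose that $\bar e=\bar c$. Then the edge preceding $ae$ has direction $\bar b$, so $\bar e'\notin\{\bar b,\bar c\}$. The difference $f_{T''}-f_T$ is nonzero and divisible by $\bar c^{\,\lambda}$, so $f_{T'},f_T,f_{T''}$ are linearly independent by (ii). Their span has weight at least $\lambda+\mu-3$ at each of $\bar b$ and $\bar c$. It has total weight at least $2\mu-4$ on $\{\bar c',\bar e'\}$, whether or not these two directions coincide. Now~\eqref{equation.Plucker} gives $2\lambda+4\mu-10\leqslant3\delta-6$. This says that $i\leqslant r+3k+3$, contrary to $i\geqslant I$.

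Hence consecutive breaks are always collinear, so there are exactly two breaks $ab$ and $ae$. By (i), each side of the line through them contains just one edge at $a$, and that edge is degenerate. Therefore $Q_T$ takes only two values. Their difference is divisible by $a^ib^\lambda e^\lambda$, whose degree exceeds $d$. This is a contradiction.

The last assertion follows by taking $Q_T=P_{T,a}$ and using~\eqref{equation.jump}.
\end{proof}

\subsection{Passing through degenerate edges}
Fix a basis $a,b,c$ of $V$. For $p=(\xi,\eta)\in\mathbb R^2$, put $K_p=K(a,b+\xi a,c+\eta a)$. We think of $p$ as a pair consisting of a point of $\langle a,b\rangle$ and a point of $\langle a,c\rangle$, both different from $a$.

\begin{lemma}\label{lemma.independence}
Suppose that $p_1,\dots,p_h$ lie on a union of three lines in $\mathbb R^2$ that avoids $p_0$. If $\kappa_s\in K_{p_s}$ and $\kappa_0+\dots+\kappa_h\equiv0\pmod{a^I}$, then $\kappa_0=0$. In particular, the spaces $K_p$ for up to four distinct points $p$ are linearly independent modulo $a^I$.
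\end{lemma}

\begin{proof}
Send the basis element $a^{r-u}(b+\xi a)^{r-v}(c+\eta a)^{r-v'}$ to the functional
\[
g\longmapsto(r-v)!\,(r-v')!\;\partial_X^v\partial_Y^{v'}g(p)
\]
on $\mathbb R[X,Y]$. This identifies $K_p$ with the dual of $\mathbb R[X,Y]/\mathfrak m_p^k$, where $\mathfrak m_p$ is the ideal of $p$. For $i,j\leqslant r$, the value of $\kappa\in K_p$ on $X^iY^j$ is $i!(r-i)!j!(r-j)!$ times the coefficient of $a^{\nu+i+j}b^{r-i}c^{r-j}$ in $\kappa$. Since $I-\nu=4k+3$, the functional $\sum\kappa_s$ vanishes on all polynomials of degree at most $4k+2$.

Let $H$ be the cubic defining the three lines, and evaluate on $H^kg$ with $\deg g<k$. The terms $\kappa_1,\dots,\kappa_h$ vanish on these polynomials, and the polynomials span $\mathbb R[X,Y]/\mathfrak m_{p_0}^k$. Hence $\kappa_0=0$.
\end{proof}

\begin{lemma}\label{lemma.run}
Let $a$ be nonsingular, and suppose that $(T_0,a)$ is deep while $(T_1,a)$ is not. Then:
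\begin{enumerate}
\item $a$ is a crossing vertex with degenerate edges $ab_2$ and $ab_3$, and all of its corners outside $T_1,T_2,T_3$ are deep;
\item $b_4=\langle a,b_2\rangle\cap\langle b_1,b_0\rangle$ and $b_1\in\langle b_4,b_5\rangle$;
\item $T_1$ and $T_3$ have a common potential $\Psi$ with $F_a-\Psi\equiv\kappa\pmod{a^I}$, where $0\ne\kappa\in K(a,b_1,b_4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h$ with $1\leqslant h<n$ so that the corners at $a$ of $T_1,\dots,T_h$ are not deep and that of $T_{h+1}$ is deep. Applying Corollary~\ref{corollary.step} in both cyclic orders shows that $ab_2$ and $ab_h$ are degenerate at $a$. If $h\geqslant4$, these edges are not consecutive and $n\geqslant5$, contrary to Lemma~\ref{lemma.degenerate}. So $h\leqslant3$, and the edges separating $T_1,\dots,T_h$ are all degenerate at $a$. Thus $b_1,\dots,b_{h+1}$ lie alternately on $\langle a,b_1\rangle$ and $\langle a,b_2\rangle$.

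By Lemma~\ref{lemma.transport}(1), there are potentials $\Psi$ on $T_1$ and $\Psi'$ on $T_h$ such that, modulo $a^I$,
\begin{align*}
F_a-\Psi&\equiv\kappa\in K(a,b_1,w),&w&=\langle a,b_2\rangle\cap\langle b_1,b_0\rangle,\\
F_a-\Psi'&\equiv\kappa'\in K(a,b_{h+1},w'),&w'&=\langle a,b_h\rangle\cap\langle b_{h+1},b_{h+2}\rangle .
\end{align*}
Since $(T_1,a)$ is not deep, we have $\kappa\ne0$ and $w\ne b_2$. By Lemmas~\ref{lemma.potential}(1) and~\ref{lemma.transport}(2),
\[
\kappa-\kappa'\equiv\Psi'-\Psi=\kappa_1+\dots+\kappa_h\qquad\text{with }\kappa_s\in K_{T_s}.
\]

All these terms lie in spaces $K_p$ for the basis $a,b_1,b_2$. The term $\kappa$ sits at the pair $(b_1,w)$, and $\kappa_1,\dots,\kappa_h$ sit at the first $h$ of the pairs $(b_1,b_2)$, $(b_3,b_2)$, $(b_3,b_4)$. The latter are covered by the line $\{(\,\cdot\,,b_2)\}$ and, if $h=3$, the line $\{(b_3,\,\cdot\,)\}$. Both lines avoid $(b_1,w)$. By Lemma~\ref{lemma.independence}, the term $\kappa'$ must therefore sit at the same pair as $\kappa$.

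As $b_{h+1}\neq b_1$, this means that $w=b_{h+1}$ and $w'=b_1$. Since $w$ lies on $\langle a,b_2\rangle$ and differs from $b_2$, we get $h=3$. This proves (2). Only four pairs now occur, so Lemma~\ref{lemma.independence} gives $\kappa_1=\kappa_2=\kappa_3=0$, and (3) follows. By Lemma~\ref{lemma.degenerate}, $a$ is a crossing vertex with no further degenerate edges. So it has no second run of corners that are not deep, which proves (1).
\end{proof}

\begin{theorem}\label{theorem.continuation}
Under~\eqref{equation.range}, a nonsingular vertex that has a deep corner is flat.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma.all deep}, it suffices to exclude the situation of Lemma~\ref{lemma.run}. In that situation put $Q_T=F_a-\Psi-\kappa$ for $T=T_1,T_2,T_3$. For the other triangles at $a$ put $Q_T=P_{T,a}$, with potentials chosen so that $a^I$ divides $P_{T,a}$. Take $F_{T_1}=F_{T_3}=\Psi$. By Lemma~\ref{lemma.run}(2), we have $\kappa\in C_{T_0,b_1}$ and $\kappa\in C_{T_4,b_4}$. Together with~\eqref{equation.jump}, this shows that the family $Q_T$ satisfies the hypotheses of Lemma~\ref{lemma.all deep}. Hence $F_{T_0}=\Psi+\kappa$, and
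\[
P_{T_1,b_1}=P_{T_0,b_1}+\kappa\in C_{T_1,b_1}\cap C_{T_0,b_1}.
\]

The edge $ab_1$ is not degenerate at $b_1$, because $\langle b_1,b_0\rangle$ meets $\langle a,b_2\rangle$ in $b_4\ne b_2$. So $b_1$ is nonsingular, and $b_1^I$ divides $P_{T_1,b_1}$ by Lemma~\ref{lemma.potential}(3). Thus $(T_1,b_1)$ is deep and $P_{T_0,b_1}\equiv-\kappa\pmod{b_1^I}$. Since $n\geqslant5$, the points $b_4$ and $b_0$ of $\langle b_1,b_0\rangle$ are distinct. Lemma~\ref{lemma.independence}, applied at $b_1$, shows that $\kappa$ is not congruent to an element of $K_{T_0}$ modulo $b_1^I$. So $(T_0,b_1)$ is not deep.

We may therefore apply Lemma~\ref{lemma.run} at $b_1$, with the neighbors $b_2,a,b_0$ in the roles of $b_0,b_1,b_2$. It says that the point $\langle b_1,b_0\rangle\cap\langle a,b_2\rangle=b_4$ is a neighbor of $b_1$ on the ray opposite to $b_0$. Hence the line $\langle a,b_1\rangle$ strictly separates $b_4$ from $b_0$. It also separates $b_0$ from $b_2$, and $b_2$ from $b_4$. A line cannot separate three points pairwise.
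\end{proof}

\begin{corollary}\label{corollary.common}
If the edge $ab$ is not degenerate at $a$ and its two triangles have a common potential, then $a$ is flat.
\end{corollary}

\begin{proof}
The vertex $a$ is nonsingular, and both corners are deep by Lemma~\ref{lemma.potential}(3).
\end{proof}

\section{The main result}\label{section.main}

Let $N$ be the set of vertices that are neither singular nor flat. It is finite because $F$ has finite support. We first show that only a crossing vertex can prevent $N$ from being empty, and then we exclude crossing vertices.

\subsection{Reduction to a crossing vertex}

\begin{proposition}\label{proposition.extreme}
Assume~\eqref{equation.range}. If $N$ contains no crossing vertex, then $F$ is trivial.
\end{proposition}

\begin{proof}
Suppose that $N\ne\emptyset$. Choose a linear height function that takes distinct values on the vertices of $N$ and their neighbors, and let $a$ be the highest vertex of $N$. A higher neighbor $b$ of $a$ is flat or singular. In either case the triangles on $ab$ have a common potential, by Lemma~\ref{lemma.transport}(2) in the singular case. So $ab$ is degenerate at $a$ by Corollary~\ref{corollary.common}.

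There is at least one higher neighbor $b$. The two edges next to $ab$ point in opposite directions, so one of them also leads upward and is degenerate. By Lemma~\ref{lemma.degenerate}, $a$ is a crossing vertex, contrary to the hypothesis.

Thus all nonsingular vertices are flat. By Lemma~\ref{lemma.degenerate} no two singular vertices are adjacent. So every triangle has a nonsingular vertex, and the nonsingular vertices span a connected graph, since a path can be rerouted around any singular vertex. By Lemma~\ref{lemma.potential}(2), they all have the same common potential, which is zero far from the support of $F$. Hence $0$ is a potential on every triangle, which says that $F$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.no crossing}]
By Hong's theorem~\cite{Hong} we may assume that $d\leqslant3r+1$, and then~\eqref{equation.range} holds. Let $F$ be the extension by zero of a member of $\mathcal F$. A vertex that is not interior to $\Delta$ lies on a triangle outside $\Delta$. As $F$ vanishes on the vertices of that triangle, the corner is deep. By Theorem~\ref{theorem.continuation}, $N$ consists of interior vertices of $\Delta$. Now apply Propositions~\ref{proposition.extreme} and~\ref{proposition.duality}.
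\end{proof}

\subsection{Crossing vertices are flat}

\begin{proposition}\label{proposition.crossing}
If $r\geqslant100k+51$, then every crossing vertex is flat.
\end{proposition}

\begin{proof}
Let $a$ be a crossing vertex that is not flat. Number its neighbors $b_1,\dots,b_n$ as in Figure~\ref{figure.crossing}, so that $ab_2$ and $ab_3$ are the edges degenerate at $a$. These edges are not degenerate at their other ends, so $b_2$ and $b_3$ are flat by Lemma~\ref{lemma.transport}(2) and Corollary~\ref{corollary.common}. They are adjacent, so a single form $\Phi$ is a potential on all triangles at $b_2$ or $b_3$, and in particular on $T_1,T_2,T_3$. Put $P=F_a-\Phi$. By Theorem~\ref{theorem.continuation},
\begin{equation}\label{equation.not deep}
a^I\text{ does not divide }P .
\end{equation}
The edge $ab_n$ is not degenerate at $a$. It is not degenerate at $b_n$ either, since otherwise $a$ would be flat by Lemma~\ref{lemma.transport}(2) and Corollary~\ref{corollary.common}.

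Set $r'=r+4k+2$ and $k'=3r'+1-d=13k+6$. The hypothesis $r\geqslant100k+51$ says precisely that $r'\geqslant8k'+5$. So all of our results apply to dual splines of type $(r',d)$. Let $L$ be a degree-preserving differential operator of order at most $4k+2$ with polynomial coefficients. By the Leibniz rule, $L$ maps the $m$th power of any ideal into its $(m-4k-2)$th power. Hence $LF$ is a dual spline of type $(r',d)$, and $L$ takes potentials for $F$ to potentials for $LF$.

\smallskip
\noindent\textbf{Claim:} If the triangles $T_{n-1}$ and $T_n$ on $ab_n$ have a common potential for $LF$, then $a^I$ divides $LP$.

\smallskip
Indeed, $a$ is then flat for $LF$ by Corollary~\ref{corollary.common}. Its neighbor $b_2$ is flat for $LF$ with common potential $L\Phi$. By Lemma~\ref{lemma.potential}(2), $L\Phi$ is also the common potential at $a$. Lemma~\ref{lemma.potential}(3) now shows that $LP=LF_a-L\Phi$ is divisible by $a^{r'+3k'+4}$, hence by $a^I$.

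\smallskip
\noindent\textbf{Case 1:} $n=5$. We take for $L$ the identity. Choose potentials on $T_4$ and $T_5$, and write
\[
F_{T_4}-F_{T_5}=(F_{T_4}-\Phi)+(\Phi-F_{T_5}).
\]
These three jumps are divisible by $(ab_5)^\nu$, $(ab_4)^\nu$, and $(ab_1)^\nu$, respectively. Thus $F_{T_4}-F_{T_5}=(ab_5)^\nu H$ with $b_5^\nu H\in(b_4^\nu,b_1^\nu)$. Since $ab_5$ is not degenerate at $b_5$, the vectors $b_4,b_5,b_1$ form a basis of $V$. Hence $H\in(b_4^\nu,b_1^\nu)$, and
\[
F_{T_4}-F_{T_5}=(ab_4b_5)^\nu H'+(ab_5b_1)^\nu H'' .
\]
Expand the two summands in the vertices of $T_4$ and of $T_5$, respectively. All exponents are at most $d-2\nu=r+k-1\leqslant r'$. So the summands lie in the spaces $K_{T_4}$ and $K_{T_5}$ of type $(r',d)$, and the two triangles have a common potential of that type. The claim now contradicts~\eqref{equation.not deep}.

\smallskip
\noindent\textbf{Case 2:} $n\geqslant6$. Put $b=b_n$ and take $L=L_{ab}$. By Proposition~\ref{proposition.operator} and~\eqref{equation.jump}, we have $LF_{T_{n-1}}=LF_{T_n}$. So $a^I$ divides $LP$ by the claim.

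Use the basis $a,b,t$ that defines $L_{ab}$, and let $\bar V$ be spanned by $b$ and $t$. Let $f=P^{(i)}$ be the first nonzero coefficient of $P$. Then $i<I$ by~\eqref{equation.not deep}. The term $a^2\partial_t^2$ of $B_a$ raises the exponent of $a$, and all other terms of $B_a$ and $B_b$ preserve it. Taking the coefficient of $a^i$ in $LP$ therefore gives
\[
\Gamma\bigl((i-r-\tfrac12)^2,\,B_b\bigr)f=0 .
\]
Setting $b=1$ turns $B_b$ into $(t^2-1)\partial_t^2$ plus terms of lower order. So $f(1,t)$ is a nonzero solution of a linear differential equation of order $4k+2$ with polynomial coefficients and leading coefficient $(t^2-1)^{2k+1}$. It cannot vanish to order $4k+2$ or more at any $t_0\neq\pm1$.

The directions $b$ and $b\pm t$ are those of $ab_n$, $ab_{n-1}$, and $ab_1$. The only edges at $a$ on the line $\langle a,b_4\rangle$ are $ab_2$ and $ab_4$, and $n\geqslant6$. Hence $\bar b_4$ is proportional to $t-t_0b$ for some $t_0\ne\pm1$. But $P\in U(a,b_4)$, so by~\eqref{equation.expansion} the polynomial $f(1,t)$ vanishes at $t_0$ to order at least $m-i\geqslant r-4k-2>4k+2$. This is a contradiction.
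\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
The first assertion follows from Propositions~\ref{proposition.crossing}, \ref{proposition.extreme}, and~\ref{proposition.duality}. Now let $d\geqslant2.99r+2$. If $d\geqslant3r+2$, then Hong's theorem~\cite{Hong} applies. Otherwise $k=3r+1-d$ is nonnegative and $r\geqslant100k+100$, so the first assertion applies.
\end{proof}

\section{Conclusion and open questions}

Let $d^*(r)$ be the least integer such that $\dim S^r_d(\Delta)=\LB^r_d(\Delta)$ for all $\Delta$ and all $d\geqslant d^*(r)$. Theorem~\ref{theorem.main} and~\cite{SSY} give
\[
2.2\leqslant\liminf_{r\to\infty}\frac{d^*(r)}{r}\leqslant\limsup_{r\to\infty}\frac{d^*(r)}{r}\leqslant2.99 .
\]
So there is a range of degrees, of length proportional to $r$, in which the dimension is given by local data on every triangulation, although bases supported on vertex stars need not exist~\cite{AS00}. We do not expect either of our constants to be optimal.

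\begin{question}
Does $d^*(r)/r$ converge, and what is its limit? As a first step, does Theorem~\ref{theorem.no crossing} remain true in the presence of crossing vertices?
\end{question}

We have $d^*(1)=4$ by~\cite{APS,Hong,WD1}, whereas $d^*(r)\leqslant3r$ for all $r\geqslant151$.

\begin{question}
Is $r=1$ the only positive smoothness for which the bound $3r+1$ is optimal? The first open case is that of $S^2_6$, raised in~\cite{WD2}.
\end{question}

\end{document}
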